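# $|\Delta\mathbf I|=3/2$ Decays of Hyperons in a Large-$N_c$ Limit of QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $|\Delta\mathbf I|=3/2$ amplitudes of the octet-hyperon decays $B\to B'\pi$ and of $\Omega^-\to\Xi\pi$, continuing each baryon to many colors by adding strange quarks with parallel spins. We prove that the relevant Green functions factorize in this limit, to all orders in the 't Hooft coupling and without expanding in the quark masses. Under the usual large-$N_c$ assumptions, all seven amplitudes are then fixed by $f_\pi$ and semileptonic form factors, up to relative corrections of order $1/N_c$. The lowest-order couplings of chiral perturbation theory enter only among these corrections. Normalized to $K^+\to\pi^+\pi^0$, six of the amplitudes agree with present data within two standard deviations, including the two S-waves that vanish in the heavy-baryon calculation. The P-wave of the $\Sigma$ does not agree. We obtain $\Gamma(\Omega^-\to\Xi^0\pi^-)/\Gamma(\Omega^-\to\Xi^-\pi^0)=2.8\pm0.3$, so the measured ratio is not anomalously large.

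## I. Introduction

Nonleptonic decays of octet hyperons provide six measured $|\Delta\mathbf I|=3/2$ amplitudes, an S-wave and a P-wave for each of $\Lambda\to N\pi$, $\Sigma\to N\pi$ and $\Xi\to\Lambda\pi$. They have mostly been analyzed in chiral perturbation theory ($\chi$PT) [1–3]. In the heavy-baryon calculation four of them depend on two unknown constants, $\beta_{27}$ and $\delta_{27}$, and the S-waves of the $\Lambda$ and $\Xi$ vanish through $\mathcal O(m_s\ln m_s)$. The latest calculation [4], which is covariant, fits the same two constants to the same four amplitudes. It omits the counterterms, which outnumber the data [3]. Meanwhile the two remaining S-waves have been found to differ from zero by five and four standard deviations [5].

The seventh amplitude is the P-wave of $\Omega^-\to\Xi\pi$. In $\chi$PT it involves two more constants, $\mathcal C_{27}$ and $\mathcal C_{27}'$, of which one combination can be fitted. From their effects in loops, Refs. [1,6] suggested that the measured ratio of the $\Xi^0\pi^-$ and $\Xi^-\pi^0$ rates, about 2.7, might be too large. BESIII has since found $2.97\pm0.19\pm0.11$ [7], and this departure from the $|\Delta\mathbf I|=1/2$ rule is still discussed as a puzzle [7–9].

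An older approach replaces the four-quark matrix element by a product of current matrix elements [10–12]. The factorized formulas, and their comparison with $K^+\to\pi^+\pi^0$, belong to that literature. There, factorization is a model assumption. Reference [3] found no reason to trust it and pointed out that it conflicts with the lowest-order chiral result. For mesons it follows from the large-$N_c$ limit [13–15]. For baryons the customary limit, in which $ud$ pairs are added, does not imply it, and large-$N_c$ studies of hyperon decays treat the weak couplings as free parameters [16].

Here we show that factorization of all seven amplitudes is the leading term of a systematic expansion of QCD, obtained by adding strange quarks instead. To our knowledge this has not been shown before. The same expansion assigns an order to each of the chiral couplings. Our proof combines 't Hooft's counting [13] with two known devices: the representation of a baryon propagator as a color determinant [17], and commuting sources that generate baryon fields [18].

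## II. $|\Delta\mathbf I|=3/2$ Amplitudes at Large $N_c$

We take $m_u=m_d$ and neglect electromagnetism and electroweak penguins. With $(\bar qq')=\bar q\gamma_\mu(1-\gamma_5)q'$ and $V=|V_{ud}V_{us}|$, the weak Hamiltonian is

$$
\mathcal H=\frac{G_F}{\sqrt2}V\left[c_1(\bar ds)(\bar uu)+c_2(\bar du)(\bar us)\right]+\text{QCD penguins}.\tag{1}
$$

The isospin lowering operator $I_-$ commutes with the $|\Delta\mathbf I|=1/2$ part of $\mathcal H$. The $|\Delta\mathbf I|=3/2$ part is therefore isolated by

$$
[I_-,\mathcal H]=\frac{G_F}{\sqrt2}V(c_1+c_2)\,O,\qquad O=(\bar ds)(\bar du).\tag{2}
$$

At fixed $\lambda=g^2N_c$ one has $c_1+c_2=1+\mathcal O(1/N_c)$ [15].

We use the phases of Ref. [1], in which $I_-p=n$, $I_-\Xi^0=-\Xi^-$, $I_-\Sigma^+=-\sqrt2\,\Sigma^0$ and $I_-\Sigma^0=\sqrt2\,\Sigma^-$, with pions transforming like the $\Sigma$. Writing $A$ for a matrix element of $\mathcal H$, we have

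$$
\begin{aligned}
\Delta^\Lambda&\equiv A_{\Lambda\to p\pi^-}+\sqrt2A_{\Lambda\to n\pi^0}=\langle n\pi^-|[I_-,\mathcal H]|\Lambda\rangle,\\
\Delta^\Xi&\equiv A_{\Xi^-\to\Lambda\pi^-}+\sqrt2A_{\Xi^0\to\Lambda\pi^0}=\langle\Lambda\pi^-|[I_-,\mathcal H]|\Xi^0\rangle,\\
\Delta^\Sigma&\equiv A_{\Sigma^-\to n\pi^-}+\sqrt2A_{\Sigma^+\to p\pi^0}-A_{\Sigma^+\to n\pi^+}=-\sqrt2\,\langle n\pi^-|[I_-,\mathcal H]|\Sigma^0\rangle,\\
\Delta^\Omega&\equiv A_{\Omega^-\to\Xi^0\pi^-}-\sqrt2A_{\Omega^-\to\Xi^-\pi^0}=-\langle\Xi^-\pi^-|[I_-,\mathcal H]|\Omega^-\rangle .
\end{aligned}\tag{3}
$$

In the third line we used $\langle n\pi^-|[I_-,[I_-,\mathcal H]]|\Sigma^+\rangle=0$ to eliminate the $\Sigma^0$ decays. Every amplitude of interest is thus a matrix element $\langle B'\pi^-|O|B\rangle$.

To define the baryons for general $N_c$, we introduce commuting sources $\eta_\alpha$ and the fields

$$
\chi_a=s_{a\uparrow}+\sum_\alpha\eta_\alpha\,q_{a\alpha},\qquad \alpha=u{\uparrow},\,u{\downarrow},\,d{\uparrow},\,d{\downarrow}.\tag{4}
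$$

Here $a$ is a color index and the arrows label upper Dirac components. The conjugate fields $\bar\chi_a$ contain sources $\bar\eta_\alpha$. The product $\chi_1\cdots\chi_{N_c}$ is gauge invariant, and its $n$th derivatives at $\eta=0$ are baryon fields with $n$ light and $N_c-n$ strange quarks.

Table I lists the fields we need. Each has $J_3$ equal to the listed $J$, and by the Wigner–Eckart theorem these components determine all the others. The isospins do not depend on $N_c$, so Eq. (3) continues to hold. For $N_c=3$ the fields have the quantum numbers of the physical baryons.

**Table I.** Baryon fields, obtained by acting on $\chi_1\cdots\chi_{N_c}$ with $\partial_\alpha=\partial/\partial\eta_\alpha$. The other charge states follow by isospin.

| Baryon | $n$ | $I$ | $J$ | Derivatives |
|---|---|---|---|---|
| $\Omega^-$ | 0 | 0 | $N_c/2$ | $1$ |
| $\Xi^0$ | 1 | 1/2 | $N_c/2-1$ | $\partial_{u\downarrow}$ |
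| $\Lambda$ | 2 | 0 | $N_c/2-1$ | $\partial_{u\uparrow}\partial_{d\downarrow}-\partial_{d\uparrow}\partial_{u\downarrow}$ |
| $\Sigma^+$ | 2 | 1 | $N_c/2-1$ | $\partial_{u\uparrow}\partial_{u\downarrow}$ |
| $p$ | 3 | 1/2 | $N_c/2-1$ | $\partial_{u\uparrow}(\partial_{u\uparrow}\partial_{d\downarrow}-\partial_{d\uparrow}\partial_{u\downarrow})$ |

We work in Euclidean space with a fixed ultraviolet regulator. A baryon $B$ with $n$ light quarks is created at $x$, and $B'$, with $n+1$, is annihilated at $y$, displaced from $x$ along the time axis. The weak vertex is at $z$, and the pion is annihilated by $\bar u\gamma_5d$ at $w$. We consider four Green functions:

$$
\begin{aligned}
Z&=\langle\Omega(y)\,\bar\Omega(x)\rangle, & \Pi&=\langle\bar u\gamma_5d(w)\;(\bar du)(z)\rangle,\\
G_3&=\langle B'(y)\,(\bar ds)(z)\,\bar B(x)\rangle, & G_4&=\langle B'(y)\;\bar u\gamma_5d(w)\;O(z)\,\bar B(x)\rangle .
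\end{aligned}\tag{5}
$$

Our main result is that, at every order in $\lambda$, for fixed $n$ and arbitrary quark masses,

$$
\frac{G_4}{Z}=\Pi\cdot\frac{G_3}{Z}+\mathcal O(N_c^{\,n+1}),\tag{6}
$$

where the first term is of order $N_c^{\,n+2}$. We prove this in three steps.

The first step is to write all the Green functions in terms of single color traces. We add to the Dirac operator a term $j$ containing sources $j_1$, $j_2$ and $j_\pi$ for the bilinears $(\bar ds)$, $(\bar du)$ and $\bar u\gamma_5d$. In a fixed gluon field, Wick's theorem gives

$$
\int\!d\psi\,d\bar\psi\;e^{-\int\bar\psi(\gamma\cdot D+M+j)\psi}\,\chi_1\cdots\chi_{N_c}(y)\,\bar\chi_{N_c}\cdots\bar\chi_1(x)=e^{W},
$$

$$
W=\mathrm{Tr}\ln(\gamma\cdot D+M+j)+\mathrm{tr}\ln P .\tag{7}
$$

Here $P_{ab}$ is the contraction of $\chi_a(y)$ with $\bar\chi_b(x)$ in the presence of the gluon field and of $j$, and tr is the trace over color. Differentiating with respect to $j_1(z)$ and $j_2(z)$ generates all contractions of $O$, including the exchange ones.

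When the gluon field and all sources vanish, $P$ is a nonzero number $p_0$ times the unit matrix. Hence

$$
\mathrm{tr}\ln P=N_c\ln p_0-\sum_{k\ge1}\frac1k\,\mathrm{tr}\,(1-P/p_0)^k\tag{8}
$$

is a well-defined formal series in the gluon field and the sources. We absorb $g$ into the gluon field. Every term of $W$, and of any derivative of $W$, is then a single color trace of gluon fields with a coefficient independent of $N_c$. The empty trace, $\mathrm{tr}\,1=N_c$, is included.

The second step is to count powers of $N_c$. In the pure gauge theory the connected correlator of $r$ single traces is $\mathcal O(N_c^{2-r})$ at each order in $\lambda$ [13]. Let $W_0$ be $W$ at zero sources, and define

$$
\langle\!\langle X\rangle\!\rangle=\frac{\langle Xe^{W_0}\rangle_g}{\langle e^{W_0}\rangle_g},
$$

where the subscript $g$ denotes the pure-gauge average. For single traces $T_i$, the connected averages with this weight are

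$$
\langle\!\langle T_1\cdots T_r\rangle\!\rangle_c=\sum_{b\ge0}\frac1{b!}\,\langle T_1\cdots T_r\,\underbrace{W_0\cdots W_0}_{b}\rangle_{g,c}.\tag{9}
$$

The field-independent part of $W_0$ drops out, so only finitely many $b$ contribute at a given order in $\lambda$. The $b$th term is $\mathcal O(N_c^{2-r-b})$. Expanding a full average in connected ones, we find

$$
\langle\!\langle T_i\rangle\!\rangle=\mathcal O(N_c),\qquad
\langle\!\langle T_1\cdots T_r\rangle\!\rangle=\prod_i\langle\!\langle T_i\rangle\!\rangle+\mathcal O(N_c^{\,r-2}).\tag{10}
$$

The third step uses flavor conservation. The function $G_4$ is a fixed linear combination of derivatives of $\langle e^W\rangle_g$, each of order $2n+4$. There are $n$ derivatives in $\bar\eta$, $n+1$ in $\eta$, and one in each of $j_1,j_2,j_\pi$. Up to an overall sign, each such derivative contributes to $G_4/Z$ the sum

$$
\sum_{\text{partitions}}\Big\langle\!\!\Big\langle\prod_\beta W_\beta\Big\rangle\!\!\Big\rangle .\tag{11}
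$$

The sum runs over all partitions of the $2n+4$ derivatives into blocks $\beta$, and $W_\beta$ is the corresponding derivative of $W$ at zero sources. The number of partitions does not depend on $N_c$. By Eq. (10), a partition with $r$ blocks is $\mathcal O(N_c^r)$.

We assign to each source the numbers of $u$ and $d$ quarks created by the operator that it multiplies:

$$
\begin{gathered}
\bar\eta_u:(1,0),\quad\bar\eta_d:(0,1),\quad\eta_u:(-1,0),\quad\eta_d:(0,-1),\\
j_1:(0,1),\quad j_2:(-1,1),\quad j_\pi:(1,-1).
\end{gathered}\tag{12}
$$

For every gluon field, $W$ is invariant under separate rephasings of $u$ and $d$ when the sources are rephased accordingly. Thus $W_\beta=0$ unless the charges in $\beta$ add up to zero. No source is neutral, so every block has at least two elements and $r\le n+2$. Equality requires all blocks to be pairs, and the only possible partner of $j_2$ is $j_\pi$.

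Every leading partition therefore consists of the pair $\{j_2,j_\pi\}$ and a pairing of the other $2n+2$ derivatives. By the same argument, those pairings are exactly the leading partitions of $G_3/Z$. Equation (10) then gives

$$
\frac{G_4}{Z}=\langle\!\langle W_{j_2j_\pi}\rangle\!\rangle\cdot\frac{G_3}{Z}+\mathcal O(N_c^{\,n+1}).\tag{13}
$$

At $\eta=\bar\eta=0$ the matrix $P$ is a strange-quark propagator, which does not depend on $j_2$ or $j_\pi$. So $W_{j_2j_\pi}$ comes only from the first term of $W$ and is the ordinary light-quark loop. Its average differs from $\Pi$ only through the terms with $b\ge1$ in Eq. (9), which are $\mathcal O(1)$. Since $G_3/Z=\mathcal O(N_c^{\,n+1})$, Eq. (6) follows.

The last argument shows why the choice of limit matters. If $ud$ pairs are added, $P$ contains light-quark propagators at zero sources. Then $\mathrm{tr}\ln P$ contributes to $W_{j_2j_\pi}$ at the same order as the quark loop, and the baryon distorts the pion at leading order.

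To pass from Green functions to amplitudes we need the assumptions customary in large-$N_c$ arguments [14], which we do not prove:

1. The counting survives resummation and applies to the residues of the hadron poles.
2. The baryons of Table I persist as narrow states, with kaon emission closed as it is for $N_c=3$, and the fields couple to them at the order allowed by the counting.

The baryon masses are $\mathcal O(N_c)$, so recoil is subleading. Counting pairs as above, the two-point function of a baryon with $n$ light quarks is $Z$ times a quantity of order $N_c^n$. Its field therefore has overlap $N_c^{n/2}$ relative to that of the $\Omega^-$. The pion field has overlap $N_c^{1/2}$. Taking residues in Eq. (6) and dividing by the product of the overlaps, $N_c^{\,n+1}$, we obtain

$$
\langle B'\pi^-|O|B\rangle=\langle\pi^-|(\bar du)|0\rangle\cdot\langle B'|(\bar ds)|B\rangle+\mathcal O(N_c^0),\tag{14}
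$$

with a first term of order $N_c$. The Dirac structure of the currents played no role, so the same result holds for any operator $(\bar d\,\Gamma_1s)(\bar d\,\Gamma_2u)$ made of color-singlet bilinears.

We now use $(\bar ds)=[I_-,(\bar us)]$ and isospin in Eq. (3). Up to a common phase, all four combinations take the form

$$
\Delta^B=a\,G_FVf_\pi\,k^\mu\langle B'|\bar u\gamma_\mu(1-\gamma_5)s|B\rangle,\qquad a=1+\mathcal O(1/N_c).\tag{15}
$$

Here $k$ is the pion momentum, $f_\pi=92.2$ MeV, and $B\to B'$ stands for $\Lambda\to p$, $\Xi^-\to\Lambda$, $\Sigma^-\to n$ or $\Omega^-\to\Xi^0$. The corrections to $a$ may depend on the decay and on the partial wave.

The same counting applies to other matrix elements. Let $e$ be the total number of external mesons and of light quarks in the external baryons, and let $c$ be the number of currents. If no source is neutral, there are at most $\lfloor(e+c)/2\rfloor$ blocks, and the matrix element is

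$$
\mathcal O\!\left(N_c^{\lfloor(e+c)/2\rfloor-e/2}\right).\tag{16}
$$

Pion-baryon couplings are thus $\mathcal O(N_c^{-1/2})$. The matrix elements $\langle N|O|\Sigma\rangle$ and $\langle\Sigma|O|\Xi\rangle$, and their spin-$N_c/2$ analogues, are $\mathcal O(N_c^{1/2})$. At lowest chiral order these matrix elements define $\beta_{27}$ and $\delta_{27}$, which enter the decay amplitudes divided by $f_\pi\sim N_c^{1/2}$. The lowest-order chiral amplitudes are therefore part of the $\mathcal O(N_c^0)$ remainder in Eq. (14).

This resolves the conflict noted in Ref. [3]. The $\beta_{27}$ terms lead in powers of the pion energy, whereas the factorized terms lead in powers of $N_c$.

## III. $|\Delta\mathbf I|=3/2$ Decays of Octet Hyperons

We write the decay amplitude as $G_Fm_{\pi^+}^2\,\bar u_{B'}(S-P\gamma_5)u_B$, so that the asymmetry parameter has the sign of $SP$. The scalar and pseudoscalar form factors are defined by

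$$
k^\mu\langle B'|\bar u\gamma_\mu(1-\gamma_5)s|B\rangle=\bar u_{B'}\left[(m_B-m_{B'})f_0+(m_B+m_{B'})g_0\gamma_5\right]u_B .\tag{17}
$$

With $V=0.2186$, Eq. (15) becomes

$$
\Delta S=\kappa\,(m_B-m_{B'})f_0,\qquad\Delta P=-\kappa\,(m_B+m_{B'})g_0,\qquad\kappa=\frac{aVf_\pi}{m_{\pi^+}^2}=1.035\,a\ \mathrm{GeV}^{-1}.\tag{18}
$$

We evaluate the form factors at $N_c=3$. For $f_0$ we take the SU(3) values $f_1=-\sqrt{3/2}$, $\sqrt{3/2}$ and $-1$ for the $\Lambda$, $\Xi^-$ and $\Sigma^-$. For $g_0$ we use kaon-pole dominance, $g_0=g_1m_K^2/(m_K^2-m_\pi^2)$, with the measured ratios $g_1/f_1=0.718$, $0.25$ and $-0.340$ [19].

The operator $O$ also governs $K^+\to\pi^+\pi^0$, for which

$$
|A_{K^+\to\pi^+\pi^0}|=a_K\frac{G_F}{\sqrt2}Vf_\pi(m_K^2-m_\pi^2)f_0^{K\pi}(m_\pi^2),\qquad a_K=1+\mathcal O(1/N_c).\tag{19}
$$

The measured amplitude, $1.81\times10^{-8}$ GeV [20], and $f_0^{K\pi}=0.98$ give $a_K=0.49$. The $1/N_c$ corrections are evidently large. We therefore also quote results for $a=a_K$, using $a/a_K=1+\mathcal O(1/N_c)$. The Wilson coefficient cancels in this ratio, but the other corrections need not.

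The results are in Table II. The experimental values are the $|\Delta\mathbf I|=3/2$ amplitudes of Ref. [5], multiplied by $3/\sqrt2$, $-3/\sqrt2$ and $3$ for the $\Lambda$, $\Xi$ and $\Sigma$ to match Eq. (3) and the phases of Ref. [1]. We do not calculate the $|\Delta\mathbf I|=1/2$ amplitudes, so one overall sign is taken from the data.

**Table II.** The combinations (3) for octet hyperons, from Eq. (18) with isospin-averaged baryon masses. Errors are experimental only.

| Amplitude | Experiment | Theory, $a=1$ | Theory, $a=a_K$ | $a$ from data |
|---|---|---|---|---|
| $\Delta S^\Lambda$ | $-0.095\pm0.019$ | $-0.224$ | $-0.110$ | $0.43\pm0.09$ |
| $\Delta S^\Xi$ | $0.153\pm0.038$ | $0.257$ | $0.126$ | $0.60\pm0.15$ |
| $\Delta S^\Sigma$ | $-0.105\pm0.015$ | $-0.263$ | $-0.129$ | $0.40\pm0.06$ |
| $\Delta P^\Lambda$ | $1.51\pm0.28$ | $2.03$ | $1.00$ | $0.74\pm0.14$ |
| $\Delta P^\Xi$ | $-0.57\pm0.28$ | $-0.84$ | $-0.41$ | $0.68\pm0.33$ |
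| $\Delta P^\Sigma$ | $-2.49\pm0.18$ | $-0.82$ | $-0.40$ | $3.1\pm0.2$ |

All six signs are reproduced, and for $a=a_K$ the first five amplitudes lie within two standard deviations of the data. We have not corrected for isospin breaking. In our units, the estimates of Ref. [21] reach about 0.05 for $\Delta S$ and 0.5 for $\Delta P$, which limits the precision of the comparison.

The first two entries are the cleanest tests. The $\beta_{27}$ terms, although suppressed by $1/N_c$, do not vanish with the pion energy and could be important. They are absent from these two amplitudes because a $|\Delta\mathbf I|=3/2$ operator cannot connect the $\Lambda$ to an isodoublet [2,6].

For the $\Sigma$ the tree-level chiral amplitude adds $3\beta_{27}$ to $\Delta S^\Sigma$, with $\beta_{27}$ in units of $\sqrt2f_\pi G_Fm_\pi^2$ [3]. Attributing the residual in Table II to this term gives $\beta_{27}\approx0.01$. The omitted corrections make this uncertain by about $0.02$. Reference [1], which included no factorized term, obtained $-0.068$. The data are consistent with the suppression found in Eq. (16).

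The amplitude $\Delta P^\Sigma$ is not described. Its leading term is accidentally small: in the nonrelativistic quark model the states of Table I give $g_1/f_1=1-4/N_c$ for $\Sigma^-\to n$, which changes sign near the physical $N_c$. This makes the amplitude sensitive to corrections, but we have no account of their size. More generally, the remainder in Eq. (14) includes partitions that couple the pion or a current to light spectator quarks. Their number grows with $n$, so the expansion should be least reliable for the $\Lambda$ and $\Sigma$.

In conclusion, the large-$N_c$ limit determines the octet amplitudes without any weak constant fitted to hyperon data. With the kaon normalization it accounts for the three S-waves and two of the P-waves.

## IV. $|\Delta\mathbf I|=3/2$ Decays of the $\Omega^-$

The $\Omega^-$ is the most favorable case, since it is made of $N_c$ strange quarks for every $N_c$ and has no light spectators. For $n=0$ only two partitions survive in Eq. (11), and for any $N_c$

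$$
\begin{aligned}
\frac{G_4}{Z}=\Big\langle\!\!\Big\langle&-\mathrm{tr}\big[P_0^{-1}S(y,z)\Gamma^\mu S_s(z,x)\big]\,\mathrm{Tr}\big[\Gamma_\mu S(z,w)\gamma_5S(w,z)\big]\\
&+\mathrm{tr}\big[P_0^{-1}S(y,z)\Gamma^\mu S(z,w)\gamma_5S(w,z)\Gamma_\mu S_s(z,x)\big]\Big\rangle\!\!\Big\rangle .
\end{aligned}\tag{20}
$$

Here $S$ and $S_s$ are the light- and strange-quark propagators, $\Gamma_\mu=\gamma_\mu(1-\gamma_5)$, and $P_0$ is $P$ at zero sources. The $\downarrow\uparrow$ Dirac element is understood inside tr. These two terms, with two traces and one, have the same structure as the two contractions of the $|\Delta\mathbf I|=3/2$ kaon amplitude [22]. Furthermore, $\beta_{27}$ and $\delta_{27}$ do not contribute here at tree level [6].

We write the dominant P-wave amplitude as $G_Fm_{\pi^+}^2\,\mathcal A\,\bar u_\Xi k_\mu u_\Omega^\mu$, so that

$$
\Gamma=\frac{|\mathbf k|^3(E_\Xi+m_\Xi)}{12\pi m_\Omega}\,G_F^2m_{\pi^+}^4|\mathcal A|^2 .\tag{21}
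$$

The branching fractions $(25.03\pm0.69)\%$ and $(8.43\pm0.59)\%$ [7] and the lifetime [20] give $\mathcal A_{\Xi^0\pi^-}=6.03\pm0.08$ and $\mathcal A_{\Xi^-\pi^0}=3.57\pm0.12$ GeV$^{-1}$. Hence

$$
\Delta\mathcal A^\Omega_{\rm Exp}=(0.98\pm0.20)\ \mathrm{GeV}^{-1}.\tag{22}
$$

The form factor needed in Eq. (15) is poorly measured. We estimate it from the decuplet-octet axial coupling $\mathcal C$ and the kaon pole. We take $\mathcal C=1.5$, between the value 1.4 from the $\Xi(1530)$ width [8] and the value 1.6 used in Ref. [6]. Then

$$
|\Delta\mathcal A^\Omega|=\kappa\,\mathcal C\,\frac{m_K^2}{m_K^2-m_\pi^2}=1.69\,a\ \mathrm{GeV}^{-1},\tag{23}
$$

which is $0.83$ GeV$^{-1}$ for $a=a_K$. The data correspond to $a=0.58\pm0.12$.

Taking the summed $\Xi\pi$ rate and the sign of the interference from experiment, and using the physical phase space, we find

$$
\frac{\Gamma(\Omega^-\to\Xi^0\pi^-)}{\Gamma(\Omega^-\to\Xi^-\pi^0)}=2.8\pm0.3 .\tag{24}
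$$

The error is an estimate, obtained by varying $a/a_K$ by $\pm1/3$.

We next consider the two chiral constants. In the Lagrangian of Ref. [1] the $\Omega^-\Xi\pi$ vertices are proportional to $3\mathcal C_{27}+\mathcal C_{27}'$, and the $\Omega^-\Sigma\bar K$ vertices to $3\mathcal C_{27}-\mathcal C_{27}'$. The latter cannot be measured in a two-body decay. By Eq. (16), however, $\langle\Sigma\bar K|O|\Omega^-\rangle$, which has $e=3$, is only $\mathcal O(N_c^{1/2})$, whereas the $\Xi\pi$ amplitude is $\mathcal O(N_c)$. Leading order therefore corresponds to $\mathcal C_{27}'=3\mathcal C_{27}$.

Matching Eq. (23) to the contact amplitude $\Delta\mathcal A^\Omega=12(3\mathcal C_{27}+\mathcal C_{27}')/(\sqrt2f_\pi)$ gives, for $a=a_K$,

$$
3\mathcal C_{27}+\mathcal C_{27}'\approx9\times10^{-3},\qquad\mathcal C_{27}\approx1.5\times10^{-3},\qquad\mathcal C_{27}'\approx4.5\times10^{-3},\tag{25}
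$$

in units of $G_Fm_\pi^2$. The first number agrees with the fitted value $(8.7\pm1.6)\times10^{-3}$ [1]. The separate values are only indicative, since their corrections are of relative order $N_c^{-1/2}$.

Inserted into Eq. (29) of Ref. [6], these values give loop contributions of $-0.006$, $0.001$ and $-0.019$ to the P-waves of the $\Lambda$, $\Xi$ and $\Sigma$, in the normalization of that paper. All three are below the experimental errors used there. The contribution to the $\Sigma$ S-wave is larger, $0.12$, but it is not an independent constraint. Comparing Eqs. (26) and (27) of Ref. [6] with the tree amplitudes of Ref. [3] shows that the $m_K^3$ terms in all $\Sigma$ and $\Lambda$ decays amount to the single shift

$$
\beta_{27}\to\beta_{27}-\frac{32}{45}(6+\sqrt3)\,\mathcal C\,(5\mathcal C_{27}-3\mathcal C_{27}')\,\frac{m_K^3}{24\pi f_\pi^2}.\tag{26}
$$

Only the shifted constant is observable in these decays.

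Our conclusion is that the $|\Delta\mathbf I|=3/2$ amplitude of the $\Omega^-$ is not too large. Like the kaon amplitude, it is about half of its large-$N_c$ value. The three amplitudes free of tree-level $\beta_{27}$ terms, $\Delta S^\Lambda$, $\Delta S^\Xi$ and $\Delta\mathcal A^\Omega$, have the weighted average $a=0.50\pm0.06$ (experimental errors only), to be compared with $a_K=0.49$. Our derivation requires these numbers to coincide only up to $\mathcal O(1/N_c)$, and their closer agreement is an empirical finding. A measurement of $\Omega^-\to\Xi^0\ell^-\bar\nu$ would test the form factor in Eq. (23).
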